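# A short proof of Pignatelli's theorem on surfaces with $p_g=q=1$ and $K^2=4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pignatelli classified the minimal surfaces of general type with $p_g=q=1$, $K^2=4$ and genus 2 Albanese fibration $f$ for which $f_*\omega^2$ is a sum of line bundles. They form eight irreducible components of the moduli space. We give a short proof. All these surfaces are given by the same three equations, and the splitting of $f_*\omega^2$ is equivalent to a condition on the fundamental group. No computation of infinitesimal deformations is needed, and the eight families turn out to be connected components of the moduli space.

## 1. Introduction

We work over $\mathbb C$ and consider surfaces satisfying the following condition.

> $(*)$ $S$ is a minimal surface of general type with $p_g=q=1$ and $K_S^2=4$, and the general fibre of its Albanese map $f\colon S\to B$ has genus 2.

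Put $V_n=f_*\omega_S^n$. Let $\mathcal M$ be the subset of the moduli space of minimal surfaces of general type formed by the surfaces $(*)$ for which $V_2$ is a direct sum of line bundles.

**Theorem A.** *The set $\mathcal M$ has eight connected components. Each is irreducible and unirational, and is both an irreducible and a connected component of the moduli space. One has dimension 5 and the other seven have dimension 4. The general surface in each has ample canonical class.*

**Theorem B.** *For a surface satisfying $(*)$, the following are equivalent.*

1. *$V_2$ is a direct sum of line bundles.*
2. *$V_2$ has a line bundle quotient of degree at most 1.*
3. *There is a connected finite étale cover $B'\to B$ with $\dim H^1(S\times_BB',\mathbb F_2)\ge4$.*

### Previous results

Theorem A is the main theorem of Pignatelli [P], except for the assertion that the eight families are connected components of the whole moduli space. His is the only earlier proof I know. It has three parts.

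- The eight families are constructed using the structure theorem for genus 2 fibrations of Catanese and Pignatelli [CP].
- Two separate classifications show that the list is complete. For decomposable $V_1$ the argument uses intersection theory on a singular conic bundle. For indecomposable $V_1$ it uses Atiyah's classification of vector bundles.
- The families are shown to be components by bounding $h^1(T_S)$. This requires a case-by-case study of the bicanonical curves through the critical scheme of $f$.

Catanese and Ciliberto [CC] proved that the number of summands of $V_1$ is a topological invariant, and Pignatelli asked whether the same holds for $V_2$. Ling [L] showed that it fails for $K^2=3$.

### What is new

The main contribution is a simpler proof. A single normal form, equations (2) below, covers all eight families. It is obtained by comparing degrees of line bundles on $B$. The study of $h^1(T_S)$ is replaced by a short Riemann–Roch argument with 2-torsion line bundles.

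The proof also gives two statements that are not in [P]. One is Theorem B, which shows that the complete splitting of $V_2$ is a topological property of the surfaces $(*)$. The other is that $\mathcal M$ is open in the moduli space at every point. We do not reprove the value of $h^1(T_S)$ for the general surface, a by-product of [P] that is not part of its main theorem.

Several ideas come from [P]: the binary cubic $G$ and its torsion line bundle, the square-factor argument in Step 3 of Section 4, and the separation of the families by orders of torsion. Relating direct images to topology through torsion line bundles is in the spirit of [CC]. No result of [P] is used.

## 2. Standard facts

Tensor products with line bundles are often written as products, and $\mathbb P(W)=\operatorname{Proj}\operatorname{Sym}W$. Local generators on $B$ are taken in the analytic topology.

Let $f\colon S\to B$ be any relatively minimal genus 2 fibration over an elliptic curve. Its relative canonical model is $\operatorname{Proj}R$, where $R=\bigoplus_{n\ge 0} V_n$. Riemann–Roch gives
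$$\deg V_1=\chi(\mathcal O_S),\qquad \deg V_2=K_S^2+\chi(\mathcal O_S).\tag{1}$$
The canonical ring of a smooth fibre is $\mathbb C[x_1,x_2,z]/(z^2-g_6(x_1,x_2))$, where the sextic $g_6$ is square-free.

Let $L\subset V_3$ be the line bundle of sections invariant under the hyperelliptic involution, with local generator $z$. Let $A\subset V_6$ be the image of $\operatorname{Sym}^3V_2$; it has rank 7. We use three general facts [CP, §4, especially Lemmas 4.1 and 4.3 and Theorem 4.13].

- **(F1)** The map $f^*V_2\to\omega_S^2$ is surjective.
- **(F2)** The algebra $R$ is generated by $V_1$, $V_2$ and $L$, and $L^2\subset A$.
- **(F3)** $L\cong\det V_2\otimes(\det V_1)^{-2}$.

In [CP], (F3) is written $L\cong\det V_1\otimes\mathcal O_B(\tau)$, where $\tau$ is the degeneracy divisor of $\operatorname{Sym}^2V_1\to V_2$. For a surface $(*)$ we get
$$\deg V_1=1,\qquad\deg V_2=5,\qquad\deg L=3.$$

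## 3. The equations

A *datum* consists of an elliptic curve $(B,o)$, a line bundle $\theta$ of order $t\in\{1,2,3\}$, and one of the following:

- **(I)** a line bundle $\epsilon$ of order 2;
- **(II)** a nontrivial line bundle $\lambda$ with $\lambda^2\cong\theta$. In this case we put $\epsilon=\mathcal O_B$.

Data come in eight *types*. In case (I) the four types are: $t=1$; $\theta\cong\epsilon$; $t=2$ with $\theta\not\cong\epsilon$; and $t=3$. In case (II) the four types are given by the order of $\lambda$, which is 2, 4, 3 or 6.

**The cubic.** Given a datum, put
$$N=\mathcal O_B(o),\qquad W=N^2\theta\oplus N^2\theta^2,\qquad L=\det W\otimes N^{-1},\qquad P=\mathbb P(W).$$
Fix a trivialisation of $\theta^t$. Take local generators $v$ of $N$ and $e$ of $\theta$ with $e^t=1$, and put $y_i=v^2e^i$. The formula
$$G=y_2^3+y_1^3\quad(t=1,3),\qquad G=y_2^3+y_1^2y_2\quad(t=2)$$
defines a map $L^2\cong N^6\to\operatorname{Sym}^3W$. Its zero divisor $T\subset P$ is étale of degree 3 over $B$.

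**The double cover.** Let $\pi\colon\tilde B\to B$ be the étale double cover with $\pi_*\mathcal O_{\tilde B}=\mathcal O_B\oplus\epsilon$. Define a line bundle $\Lambda$ on $\tilde B$, with norm $N$, as follows.

- In case (I), $\Lambda=\mathcal O(\tilde o)$ for a point $\tilde o$ over $o$.
- In case (II), $\Lambda=(N\lambda,\lambda^{-1})$ on $\tilde B=B\sqcup B$.

Put $V=\pi_*\Lambda$ and $U=\pi_*\Lambda^2$. The two sheets give local generators $x_1,x_2$ of $V$. Then $\operatorname{Sym}^2V=U\oplus N$, where $U$ is generated by $x_1^2,x_2^2$ and $N$ by $x_1x_2$. Also $\det V=N\epsilon$ and $\det U=N^2\epsilon$.

**The parameters.** Let
$$H=\operatorname{Hom}(U,W)=H^0(\tilde B,\pi^*W\otimes\Lambda^{-2}).$$
In case (I), $\Lambda^2=\pi^*U_1$ for some $U_1$ of degree 1. So $U=U_1\oplus U_2$ with $U_2=U_1\epsilon$, and $\dim H=4$. In case (II), $U=N^2\theta\oplus\theta^{-1}$. So $\dim H=5$ if $t>1$, and $\dim H=6$ if $t=1$.

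For $\varphi\in H$ write $\varphi_i=\varphi(x_i^2)$, a linear form in $y_1,y_2$. The zero locus $Z\subset P\times_B\tilde B$ of $\varphi$ consists, locally over $B$, of the two loci $Z_i=\{\varphi_i=0\}\subset P$.

**The surface.** Give $V,W,L$ the weights $1,2,3$. Let $R_\varphi$ be the quotient of $\operatorname{Sym}(V\oplus W\oplus L)$ by the relations
$$\boxed{\,x_1^2=\varphi_1(y_1,y_2),\qquad x_2^2=\varphi_2(y_1,y_2),\qquad z^2=G(y_1,y_2)\,}\tag{2}$$
and put $X_\varphi=\operatorname{Proj}R_\varphi$. Locally $R_\varphi$ is free over $\operatorname{Sym}W$, with basis $x_1^ax_2^bz^c$ for $a,b,c\in\{0,1\}$. Hence its graded pieces are vector bundles whose ranks have generating function
$$\frac{(1+s)^2(1+s^3)}{(1-s^2)^2}=\frac{1+s^3}{(1-s)^2}.\tag{3}$$
This is the Hilbert series of the canonical ring of a genus 2 curve.

Call $\varphi$ *admissible* if $\varphi_1,\varphi_2,G$ have no common zero on $P$ and $X_\varphi$ has at most rational double points.

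**Lemma 1.** *If $\varphi$ is admissible, then $X_\varphi$ is the canonical model of a surface in $\mathcal M$ with $R\cong R_\varphi$. In particular $V_1\cong V$ and $V_2\cong W\oplus N$.*

*Proof.* The fibres of $X=X_\varphi\to B$ are complete intersections of type $(2,2,6)$ in $\mathbb P(1,1,2,2,3)$. They avoid its singular locus, which is $\{x=z=0\}\cup\{x=y=0\}$. The conormal bundle of $X$ is $U(-2)\oplus L^2(-6)$, so adjunction gives
$$\omega_X=\mathcal O_X(10-9)\otimes\det V\otimes\det W\otimes L\otimes(\det U\otimes L^2)^{-1}=\mathcal O_X(1).$$
The coordinate ring of a weighted complete intersection curve is Cohen–Macaulay, so it equals $\bigoplus H^0(\mathcal O(n))$. Thus the fibres are connected of genus 2, and the direct image of $\omega_X^n$ is $(R_\varphi)_n$.

Let $S\to X$ be the minimal resolution. All rational curves on $S$ lie in fibres, and $\omega_X$ is relatively ample. So $S$ is minimal, and $S\to X$ contracts exactly the $(-2)$-curves. By (1), $\chi(\mathcal O_S)=1$ and $K_S^2=4$. Finally $p_g=h^0(\Lambda)=1$. Hence $S$ is of general type, $q=1$, and $S\to B$ is the Albanese map. ∎

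**Lemma 2.** *For every datum, a general $\varphi\in H$ is admissible and $X_\varphi$ is smooth.*

*Proof.* It suffices to show that $Z_1,Z_2,T$ are smooth and pairwise transversal, with no point common to all three. Indeed, those of $\varphi_1,\varphi_2,G$ that vanish at a given point of $P$ are then part of a coordinate system. Setting $y_1=1$ or $y_2=1$ in (2) therefore gives a smooth surface. The corresponding chart of $X_\varphi$ is its quotient by the free involution $(x,z)\mapsto(-x,-z)$.

*Case (II).* The form $\varphi_1$ is a constant multiple of $y_1$ if $t>1$, and any constant linear form if $t=1$. So a general $Z_1$ is a section disjoint from $T$. The curve $Z_2$ moves independently in a base-point-free system, because $W\theta$ is globally generated. Apply Bertini's theorem.

*Case (I).* The bundle $E=\pi^*W\otimes\Lambda^{-2}$ is a sum of two line bundles of degree 2, so it is globally generated. By Bertini's theorem on $P\times_B\tilde B$, the $Z_i$ are smooth and transversal to $T$ for general $\varphi$. In particular they are local sections of $P\to B$.

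For $p\in T$ over $b\in B$, the equations $\varphi_1(p)=\varphi_2(p)=0$ impose at least one linear condition on $H=H^0(E)$. They impose two unless $\mathcal O(\pi^{-1}(b))$ is a summand of $E$, which happens for only finitely many $b$. Since $T$ is a curve, $Z_1\cap Z_2\cap T$ is empty for general $\varphi$.

Finally, $Z_1$ and $Z_2$ are transversal when $\det\varphi$ has simple zeros. The matrix of $\varphi\colon U_1\oplus U_2\to W$ has entries $c_{ij}s_{ij}$, where the $c_{ij}$ are arbitrary constants and $s_{ij}$ is a fixed nonzero section of a line bundle of degree 1. So a general $\det\varphi$ is a general combination of $s_{11}s_{22}$ and $s_{12}s_{21}$. If these are independent, they span a complete pencil of degree 2, whose general member is reduced. If they are proportional, their common divisor consists of the zeros of $s_{11}$ and $s_{12}$. These are distinct because $U_1\not\cong U_2$. ∎

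## 4. Classification

**Proposition 3.** *Let $S$ satisfy $(*)$, and let $\rho\colon V_2\to N$ be a surjection onto a line bundle of degree at most 1. Then the canonical model of $S$ is $X_\varphi$ for some datum and some admissible $\varphi$.*

*Proof.* **Step 1: $\deg N=1$, and the symmetric form $\beta\colon\operatorname{Sym}^2V_1\to V_2\to N$ is everywhere nondegenerate.**

The discriminant of $\beta$ is a map $(\det V_1)^2\to N^2$. If it is nonzero, it is an isomorphism, because $\deg N\le1=\deg V_1$. This gives both claims.

Suppose it is zero. At the generic point of $B$ we have $\operatorname{Sym}^2V_1=V_2$, so $\beta$ has rank one there. Thus $\rho$ is generically the evaluation of binary quadrics at a $\mathbb C(B)$-point $p$ of $\mathbb P(V_1)$. Consequently $\operatorname{Sym}^3\rho$ factors through a map $A\to N^3$, which evaluates sextics at $p$. This map vanishes on $L^2$, because $\deg L^2=6>\deg N^3$. So $g_6(p)=0$.

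The Weierstrass point over $p$ is therefore defined over $\mathbb C(B)$, and extends to a section $\sigma\colon B\to S$. By (F1), the evaluation map $V_2\to\sigma^*\omega_S^2$ is surjective. It has the same kernel as $\rho$, since the two kernels are saturated and agree generically. Hence
$$\deg N=2K_S\cdot\sigma(B)\ge2,$$
because $K_S$ is positive on every non-rational curve. This is a contradiction.

**Step 2: the first two equations.**

The two isotropic lines of $\beta$ define an étale double cover $\pi\colon\tilde B\to B$. It carries a tautological line bundle $\Lambda$, and $V_1=\pi_*\Lambda$. Let $x_1,x_2$ be local generators of the two lines, and let $W=\ker\rho$, a bundle of degree 4.

In $V_2$, the squares $x_1^2,x_2^2$ lie in $W$, while $\rho(x_1x_2)$ generates $N$. So $\Lambda$ has norm $N$, and $V_2=W\oplus N$ with $N$ generated by $x_1x_2$. Multiplication gives a map $\varphi\colon\pi_*\Lambda^2\to W$ with $x_i^2=\varphi_i$.

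Since $(x_1x_2)^2=\varphi_1\varphi_2$, the bundle $A$ is a quotient of $\operatorname{Sym}^3W\oplus(\operatorname{Sym}^2W\otimes N)$. Both have rank 7, so
$$A=\operatorname{Sym}^3W\oplus(\operatorname{Sym}^2W\otimes N).$$

**Step 3: the third equation.**

We claim that $W$ is semistable. Otherwise choose local bases $y_1,y_2$ in which $y_1$ generates a line subbundle of degree $d\ge3$. Then $A/y_1^2V_2$ has a filtration whose quotients are line bundles generated by
$$y_1y_2^2,\qquad y_2^3,\qquad x_1x_2y_1y_2,\qquad x_1x_2y_2^2.$$
Their degrees are $8-d$, $12-3d$, $5$ and $9-2d$, all less than 6. Hence $L^2\subset y_1^2V_2$, which is impossible because $g_6$ is square-free.

It follows that $\operatorname{Sym}^2W\otimes N$ is semistable of slope 5, and receives no nonzero map from $L^2$. Thus $z^2=G(y_1,y_2)$ for a cubic $G\colon L^2\to\operatorname{Sym}^3W$.

**Step 4: identification of $W$ and $G$.**

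The discriminant of $G$ is a section of $(\det W)^6L^{-8}$, which has degree $24-24=0$. It is nonzero because $g_6$ is square-free, so it vanishes nowhere. Thus $T=\{G=0\}\subset\mathbb P(W)$ is étale of degree 3 over $B$.

The group $\mathrm{PGL}_2$ acts simply transitively on ordered triples of distinct points of $\mathbb P^1$. Hence the pair $(\mathbb P(W),T)$ is determined by the monodromy $\pi_1(B)\to\mathfrak S_3$ of $T$. The image of the monodromy is abelian, so it is cyclic of order $t\le3$. The pairs $(P,T)$ of Section 3 realise all such monodromies up to conjugacy, since $\theta$ can be the flat bundle of any character of order $t$.

Therefore $W\cong M\theta\oplus M\theta^2$ for some line bundle $M$, and $G$ is given by the formula of Section 3 through an isomorphism $L^2\cong M^3$. By (F3) and Step 1, $L\cong\det W\otimes N^{-1}$. So $M^3\cong M^4N^{-2}$, that is, $M\cong N^2$.

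**Step 5: identification of $\Lambda$.**

Define $o$ by $N=\mathcal O_B(o)$. If $\tilde B$ is connected, then $\Lambda$ has degree 1 and norm $N$, and we are in case (I).

Otherwise $V_1$ is a sum of two line bundles with product $N$. Since $h^0(V_1)=p_g=1$, these are $N\lambda$ and $\lambda^{-1}$, with $\lambda$ nontrivial of degree 0. The map $\varphi_1\colon N^2\lambda^2\to W$ is nonzero, so $\lambda^2$ is $\theta$ or $\theta^2$.

- If $t=1$, the two possibilities coincide.
- If $t=3$, we may interchange $\theta$ and $\theta^2$, as $G$ is symmetric.
- If $t=2$ and $\lambda^2\cong\theta^2$, then $x_1^2$ is a constant multiple of $y_2$, which divides $G$. This is impossible because $g_6$ is square-free.

So we may assume $\lambda^2\cong\theta$, and we are in case (II).

**Step 6: conclusion.**

By (F2) we have a surjection $R_\varphi\to R$, and by (3) it is an isomorphism. So $X_\varphi$ is the relative canonical model. It is also the canonical model, since all $(-2)$-curves lie in fibres. A common zero of $\varphi_1,\varphi_2,G$ would give a point with $x_1=x_2=z=0$. There every local section of $V_n$ with $n$ odd would vanish. This is impossible because $\omega_{X_\varphi}$ is an ample line bundle. Hence $\varphi$ is admissible. ∎

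## 5. Proof of Theorem B

The implication (1)⇒(2) holds because $V_2$ has rank 3 and degree 5. The converse follows from Proposition 3 and Lemma 1.

Let $\nu\colon B'\to B$ be a connected étale cover of degree $n$. Let $f'\colon S'\to B'$ be the pulled-back fibration and $F$ a general fibre. A genus 2 fibration has no multiple fibre $mF_0$, since $K\cdot F_0=1$ and $F_0^2=0$ would contradict adjunction. So $\pi_1(F)\to\pi_1(S')\to\pi_1(B')\to1$ is exact, and therefore so is
$$0\to H^1(B',\mathbb F_2)\to H^1(S',\mathbb F_2)\to H^1(F,\mathbb F_2).$$
These are the groups of 2-torsion line bundles, and the first has dimension 2. Thus $\dim H^1(S',\mathbb F_2)\ge4$ if and only if

> $(\dagger)$ there are 2-torsion line bundles $\eta_1,\eta_2$ on $S'$ whose restrictions to $F$ are nontrivial and distinct.

**(2)⇒(3).** Use Proposition 3, and choose $B'$ so that $\theta$ becomes trivial. Then $y_1,y_2$ define two sections of the same line bundle on $S'$. They have no common zero, because $y=0$ forces $x=z=0$. The third equation becomes $z^2=\ell_1\ell_2\ell_3$, where the $\ell_i$ are pairwise independent linear forms in $y_1,y_2$ with constant coefficients.

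The divisors of the $\ell_i$ are linearly equivalent and pairwise disjoint, and their sum is $2\operatorname{div}(z)$. So $\operatorname{div}(\ell_i)=2C_i$, and the classes $C_i-C_j$ are 2-torsion. The $C_i$ divide the six Weierstrass points of $F$ into three pairs. A sum of two distinct Weierstrass points does not move in a linear system. Hence $C_1-C_3$ and $C_2-C_3$ satisfy $(\dagger)$.

**(3)⇒(2).** Take $\eta_1,\eta_2$ as in $(\dagger)$. On $F$ we have $h^0(\omega_F\otimes\eta_i)=1$ and $h^1(\omega_F\otimes\eta_i)=0$. So $M_i=f'_*(\omega_{S'}\otimes\eta_i)$ is a line bundle, and $R^1f'_*(\omega_{S'}\otimes\eta_i)$ is torsion. By the Leray spectral sequence and Riemann–Roch,
$$\deg M_i=\chi(M_i)\ge\chi(\omega_{S'}\otimes\eta_i)=\chi(\mathcal O_{S'})=n.$$
Squaring sections gives a map
$$M_1^2\oplus M_2^2\to f'_*\omega_{S'}^2=\nu^*V_2.$$
It is injective, because the two squares have different zero divisors on $F$. Its source has degree at least $4n$ and its target has degree $5n$. So $\nu^*V_2$ has a line bundle quotient of degree at most $n$, and hence a nonzero map to a line bundle of degree exactly $n$.

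Every line bundle of degree $n$ on $B'$ is of the form $\nu^*N_0$ with $\deg N_0=1$. By adjunction we get a nonzero map $V_2\to N_0\otimes\nu_*\mathcal O_{B'}$. The target is a sum of line bundles of degree 1, because $\nu$ is an abelian étale cover. The image of a nonzero component of this map is the required quotient. ∎

## 6. Proof of Theorem A

By Proposition 3 and Lemma 1, $\mathcal M$ is the union of eight sets, one for each type. We use two standard facts about moduli (see [Ca]). Surfaces in the same connected component of the moduli space are joined by a chain of smooth families over discs. Having at most rational double points is an open condition in flat projective families of surfaces.

**The eight sets are disjoint, open and closed.** Consider a smooth family of minimal surfaces of general type over a disc, with one member in $\mathcal M$. The Albanese maps fit into a family, so all members satisfy $(*)$. Condition (3) of Theorem B depends only on $\pi_1(S)$, because $\pi_1(B)=H_1(S,\mathbb Z)/\text{torsion}$. So all members lie in $\mathcal M$.

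The type can be read off from $V_1$ and $V_2$. Put $D=\det V_1=N\epsilon$, and let $\xi$ range over the finite group $\operatorname{Pic}^0(B)[12]$. By Lemma 1:

- $\dim\operatorname{Hom}(V_2,D\xi)$ is 1 if $\xi\cong\epsilon$, and 0 otherwise;
- $\dim\operatorname{Hom}(D^2\xi,V_2)$ is the number of times $\xi$ occurs in the list $(\theta,\theta^2)$;
- in case (II), $\dim\operatorname{Hom}(V_1,\xi^{-1})$ is 1 if $\xi\cong\lambda$, and 0 otherwise.

In our family, $V_1$ and $V_2$ vary as vector bundles, by cohomology and base change. Each $\xi$ extends uniquely over the disc as a torsion class. The dimensions above are upper semicontinuous, and in each line their sum over $\xi$ is constant. Hence each of them is constant, and so is the type. The eight sets are therefore disjoint, and each is a union of connected components of the moduli space.

**Each set is nonempty, irreducible and unirational.** For each type there is a family of data over a smooth irreducible rational curve $Y$ that contains every datum of that type and has nonconstant $j$-invariant. Take:

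- the universal elliptic curve over the modular curve $Y_1(6)$, if $t=3$;
- the universal elliptic curve over $Y_1(4)$, if $\lambda$ has order 4;
- the Legendre family, in the remaining cases, which involve only 2-torsion.

The construction of Section 3 works over $Y$, with torsion line bundles trivialised along $o$. In case (I), $(\tilde B,\tilde o)\to(B,o)$ is the isogeny dual to $\operatorname{Pic}^0(B)\to\operatorname{Pic}^0(B)/\langle\epsilon\rangle$, so it too is defined over $Y$.

The spaces $H$ have constant dimension and form a vector bundle over $Y$. Its total space is an irreducible rational variety, over which the $X_\varphi$ form a flat family. The admissible locus is open, and nonempty by Lemma 2. It maps onto the set of surfaces of the given type.

That set is thus irreducible and unirational. Being open and closed, it is both a connected and an irreducible component of the moduli space. By Lemma 2 its general member has smooth canonical model, that is, ample canonical class.

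**Dimensions.** The torus $\Gamma=H^0(\tilde B,\mathcal O^*)$ has dimension 1 in case (I) and 2 in case (II). It acts freely on the admissible $\varphi$ by rescaling, and this does not change the isomorphism class of $X_\varphi$.

Conversely, $N$ is the only line bundle quotient of $V_2=W\oplus N$ of degree at most 1. So the proof of Proposition 3 recovers canonically from $S$ the configuration $(\tilde B\to B,o,P,T)$ and the divisor $Z$. Only finitely many points of $Y$ give a curve isomorphic to $B$. The configuration has only finitely many automorphisms, because $\operatorname{Aut}(B,o)$ is finite and an automorphism of $P$ over $B$ fixing $T$ pointwise is trivial. Finally, $Z$ determines $\varphi$ up to $\Gamma$.

Hence each fibre of the map to the moduli space is a finite union of $\Gamma$-orbits, and the dimension of the component is
$$1+\dim H-\dim\Gamma=\begin{cases}1+4-1=4&\text{for the four types in case (I)},\\ 1+5-2=4&\text{for }\lambda\text{ of order }3,\ 4\text{ or }6,\\ 1+6-2=5&\text{for }\lambda\text{ of order }2.\end{cases}$$
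This proves Theorem A. ∎
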